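\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\title{Two-connected orientations of mixed graphs\\ with prescribed in-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen characterized the graphs that have a $2$-vertex-connected orientation. H\"orsch and Szigeti showed that the same problem for mixed graphs is NP-hard. We determine its complexity when the in-degrees are prescribed: finding a $k$-vertex-connected orientation of a mixed graph with given in-degrees is polynomial for $k=2$, even with costs, and NP-complete for every $k\ge3$. More generally, we describe the convex hull of the orientations with given in-degrees that retain a prescribed arc-connectivity after the deletion of any one vertex. We deduce a good characterization, and we show that such an orientation can be reached by reversing closed trails without losing any of the required connectivity on the way. We also prove the case $k=2$ of the Jackson--Thomassen conjecture for digraphs in which every vertex lies in an even number of $2$-cycles. For these digraphs connectivity $3$ suffices, and this is best possible.
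\end{abstract}

\section{Introduction}

A digraph is \emph{$k$-connected} if it has more than $k$ vertices and stays strongly connected after the deletion of any set of fewer than $k$ vertices. Orientations of prescribed \emph{arc}-connectivity are well understood. Nash-Williams~\cite{NW} characterized the graphs that have a $k$-arc-connected orientation, and submodular flows extend his theorem to mixed graphs, degree constraints and costs~\cite{FrankBook}. Much less is known about vertex-connectivity. Thomassen~\cite{T15} characterized the graphs that have a $2$-connected orientation. The problem is NP-complete for $k\ge3$~\cite{DdG}, and for mixed graphs it is NP-hard already for $k=2$~\cite{HS}.

We consider the degree-specified problem. Given a mixed graph and a number $m(v)$ for each vertex $v$, is there a $2$-connected orientation in which exactly $m(v)$ of the undirected edges are oriented towards $v$? To our knowledge, its complexity was not known even for undirected graphs. The one case we know to be solved is that of Eulerian orientations of undirected graphs, without costs~\cite{BJ,KS}. We give a polynomial algorithm for the minimum-cost version in arbitrary mixed graphs. As an application, we obtain a case of the conjecture of Jackson and Thomassen~\cite{T89} that every $2k$-connected digraph contains a spanning $k$-connected digraph without $2$-cycles.

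The proofs rest on one observation. Once the in-degrees are fixed, the arc-connectivity of $D-v$ depends only on which edges \emph{at $v$} enter $v$, although these are exactly the edges that are deleted. The good choices at $v$ form the bases of a matroid. Since every edge has one head, the choices at different vertices can be made consistent by matroid intersection.

\section{Definitions}\label{sec:def}

Let $G=(V,E,A)$ be a \emph{mixed graph} with edge set $E$ and arc set $A$. We assume $|V|\ge3$, and we allow parallel edges and arcs but no loops. An \emph{orientation} of $G$ is a digraph obtained by choosing a head for every edge of $E$. Let $m:V\to\mathbb Z_+$ satisfy $m(V)=|E|$. An \emph{$m$-orientation} is an orientation in which each vertex $v$ is the head of exactly $m(v)$ edges of $E$. We call $G$ \emph{even} if every vertex is incident with an even number of edges of $E$. No condition is put on $A$.

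For $X\subseteq V$, let $i(X)$ be the number of edges with both ends in $X$, let $d(X)$ be the number of edges with exactly one end in $X$, and let $\rho_A(X)$ be the number of arcs of $A$ entering $X$. For $X\subseteq V-v$, we write $d^v(X)$ and $\rho^v_A(X)$ for the last two quantities computed in $G-v$. The function $i$ is supermodular, and $\rho_A$ and $\rho_A^v$ are submodular.

The \emph{arc-connectivity} $\lambda(D)$ of a digraph $D$ is the least number of arcs entering a non-empty proper subset of its vertices. For $a\in\mathbb Z_+$ and $b:V\to\mathbb Z_+$, we say that $D$ is \emph{$(a,b)$-connected} if
\[
\lambda(D)\ge a\qquad\text{and}\qquad\lambda(D-v)\ge b(v)\quad\text{for every }v\in V.
\]
A digraph on at least three vertices is $2$-connected if and only if it is $(2,1)$-connected.

A \emph{half-edge} is a pair $(e,v)$, where $v$ is an end of $e\in E$. Let $H$ be the set of half-edges and $H_v$ the set of those at $v$. We identify $H_v$ with the set of edges incident with $v$. For $X\subseteq V-v$, let $H_v(X)$ consist of the members of $H_v$ whose other end is in $X$. For an orientation $D$, let $B_v(D)\subseteq H_v$ be the set of edges with head $v$.

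A \emph{fractional $m$-orientation} is a vector $x\in\mathbb R^H_+$ such that
\begin{align}
x(e,u)+x(e,v)&=1 &&\text{for every edge } e=uv,\label{eq:edge}\\
x(H_v)&=m(v) &&\text{for every } v\in V.\label{eq:deg}
\end{align}
We read $x(e,v)$ as the extent to which $e$ is oriented towards $v$, so the integral solutions are the $m$-orientations. Let $\rho_x(X)$ be $\rho_A(X)$ plus the sum of $x(e,u)$ over the edges $e=uw$ with $u\in X$ and $w\notin X$. Define $\rho_x^v(X)$ in the same way in $G-v$. Let $P(G,m,a,b)$ be the polytope of the fractional $m$-orientations that satisfy
\begin{align}
\rho_x(X)&\ge a &&\text{for } \emptyset\ne X\subsetneq V,\label{eq:a}\\
\rho^v_x(X)&\ge b(v) &&\text{for } v\in V \text{ and } \emptyset\ne X\subsetneq V-v.\label{eq:b}
\end{align}
Its integral points are exactly the $(a,b)$-connected $m$-orientations of $G$.

A family $\mathcal C$ of subsets of a set $S$ is a \emph{crossing family} if $F\cap F'$ and $F\cup F'$ belong to $\mathcal C$ whenever $F,F'\in\mathcal C$, $F\cap F'\neq\emptyset$ and $F\cup F'\ne S$. A function $q$ on $\mathcal C$ is \emph{crossing supermodular} if $q(F)+q(F')\le q(F\cap F')+q(F\cup F')$ for all such pairs.

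\section{Previous work}

Frank~\cite{Frank95} conjectured that the natural cut conditions characterize the graphs with a $k$-connected orientation. Durand de Gevigney~\cite{DdG} disproved this for $k\ge3$. For $k=2$ it is true.

\begin{theorem}[\cite{T15}]
A graph $G$ has a $2$-connected orientation if and only if $G$ is $4$-edge-connected and $G-v$ is $2$-edge-connected for every vertex $v$.
\end{theorem}

The Eulerian case had been proved by Berg and Jord\'an~\cite{BJ}. Kir\'aly and Szigeti extended it using the odd-vertex pairings of Nash-Williams. Their result is the closest to ours.

\begin{theorem}[\cite{KS}]\label{thm:KS}
An Eulerian graph $G$ has an Eulerian orientation $D$ with $\lambda(D-v)\ge k$ for every vertex $v$ if and only if $G-v$ is $2k$-edge-connected for every vertex $v$.
\end{theorem}

For mixed graphs, H\"orsch and Szigeti answered a question of Bang-Jensen, Huang and Zhu~\cite{BHZ}.

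\begin{theorem}[\cite{HS}]\label{thm:HS}
It is NP-hard to decide whether a mixed graph has a $2$-connected orientation.
\end{theorem}

For undirected graphs, connectivity $O(k^2)$ forces a $k$-connected orientation~\cite{GJKV,BBY}. For digraphs, the Jackson--Thomassen conjecture is open even for $k=2$; see~\cite{HS,ZBY}.

Reorientations have been studied for arc-connectivity. Frank~\cite{Frank82} connected any two $k$-arc-connected orientations of a graph by reversals of directed paths and cycles. Ito et al.~\cite{Ito} reached a $k$-arc-connected orientation by a sequence of reversals along which the arc-connectivity never drops. Blind, Knauer and Valicov~\cite{BKV} listed the $k$-arc-connected orientations with polynomial delay.

We need two classical results. The first was used by Frank and Tardos to relate arc-connected orientations to matroids.

\begin{theorem}[\cite{FT,Fuj}; see also~\cite{FrankBook}]\label{thm:crossing}
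Let $\mathcal C$ be a crossing family on $S$, let $q:\mathcal C\to\mathbb Z$ be crossing supermodular, and let $r\in\mathbb Z$. If
\[
\{z\in[0,1]^S:\ z(S)=r,\ z(F)\ge q(F)\text{ for all }F\in\mathcal C\}
\]
is non-empty, then it is the base polytope of a matroid on $S$.
\end{theorem}

\begin{theorem}[\cite{Edm}]\label{thm:edmonds}
Let $M$ and $N$ be matroids on $S$ with rank functions $r_M$ and $r_N$. The intersection of their base polytopes has only integral vertices. The largest common independent set has size $\min_{U\subseteq S}\big(r_M(U)+r_N(S-U)\big)$.
\end{theorem}

\section{New results}

Our main structural result is that the cut inequalities suffice once the in-degrees are fixed.

\begin{theorem}\label{thm:main}
For every mixed graph $G$ and all $m$, $a$ and $b$, the polytope $P(G,m,a,b)$ is the convex hull of the $(a,b)$-connected $m$-orientations of $G$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:matroid} and~\ref{sec:integral}. To state its algorithmic consequence, let $c:H\to\mathbb Q$, where $c(e,v)$ is the cost of orienting $e$ towards $v$.

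\begin{theorem}\label{thm:alg}
Given $G,m,a,b$ and $c$, one can in polynomial time find an $(a,b)$-connected $m$-orientation of minimum cost, or decide that none exists. All $(a,b)$-connected $m$-orientations can be listed with polynomial delay.
\end{theorem}

In particular, this solves the degree-specified problem for $2$-connectivity. It cannot be extended to larger $k$ unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
For every $k\ge3$, it is NP-complete to decide whether a mixed graph has a $k$-connected $m$-orientation. This holds even for even mixed graphs and $m(v)=d(v)/2$.
\end{theorem}

Theorems~\ref{thm:alg} and~\ref{thm:hard} are proved in Section~\ref{sec:complexity}.

\medskip

Next we characterize when the requirements at different vertices can be met simultaneously. Call an $m$-orientation $D$ \emph{good at $v$} if $\lambda(D-v)\ge b(v)$. For $F\subseteq E$, let $\mu_v(F)$ be the minimum of $|B_v(D)\cap F|$ over the $m$-orientations $D$ that are good at $v$. If there is no such orientation, let $\mu_v(F)=\infty$. By Theorem~\ref{thm:alg}, this number can be computed in polynomial time.

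\begin{theorem}\label{thm:char}
A mixed graph has an $(a,b)$-connected $m$-orientation if and only if
\begin{align}
\rho_A(X)+m(X)-i(X)&\ge a &&\text{for }\emptyset\ne X\subsetneq V,\label{eq:char1}\\
\sum_{v\in V}\mu_v(F)&\le|F| &&\text{for every }F\subseteq E.\label{eq:char2}
\end{align}
\end{theorem}

The proof is in Section~\ref{sec:integral}. For even mixed graphs, there is a much simpler sufficient condition.

\begin{theorem}\label{thm:even}
Let $G$ be an even mixed graph. Suppose that
\begin{align*}
2\rho_A(X)+d(X)&\ge2a &&\text{for }\emptyset\ne X\subsetneq V,\\
2\rho^v_A(X)+d^v(X)&\ge2b(v) &&\text{for }v\in V\text{ and }\emptyset\ne X\subsetneq V-v.
\end{align*}
Then, for any costs $c$, the mixed graph $G$ has an $(a,b)$-connected orientation of cost at most $c(H)/2$ in which each vertex $v$ is the head of $d(v)/2$ edges of $E$.
\end{theorem}

Indeed, for $m(v)=d(v)/2$ the hypotheses say that the constant vector $1/2$ lies in $P(G,m,a,b)$. By Theorem~\ref{thm:main}, it is a convex combination of orientations of the required kind, and one of them costs at most the average. The case $A=\emptyset$ contains the sufficiency in Theorem~\ref{thm:KS}.

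Theorem~\ref{thm:even} gives the following result on the Jackson--Thomassen conjecture. Digraphs here have no parallel arcs, and we regard each $2$-cycle as an edge.

\begin{corollary}\label{cor:JT}
Let $D$ be a $3$-connected digraph.
\begin{itemize}
\item[(a)] If every vertex lies in an even number of $2$-cycles, then $D$ has a $2$-connected spanning subdigraph without $2$-cycles.
\item[(b)] In general, $D$ has a $2$-connected spanning subdigraph whose $2$-cycles form a forest.
\end{itemize}
\end{corollary}

\begin{proof}
Let $E_0$ be the set of edges given by the $2$-cycles of $D$. Let $E\subseteq E_0$ be the union of a maximal family of edge-disjoint cycles of $(V,E_0)$. Then $E_0-E$ is a forest, and it is empty under the hypothesis of~(a). Let $A$ consist of the arcs of $D$ that are not in a $2$-cycle of $E$. The mixed graph $G=(V,E,A)$ is even.

Since $\lambda(D)\ge3$, we have $\rho_A(X)+d(X)\ge3$ for $\emptyset\neq X\subsetneq V$. The number $2\rho_A(X)+d(X)$ is even, so it is at least $4$. Since $\lambda(D-v)\ge2$, we have $2\rho_A^v(X)+d^v(X)\ge2$ for $\emptyset\neq X\subsetneq V-v$. By Theorem~\ref{thm:even}, $G$ has a $2$-connected orientation. This is a spanning subdigraph of $D$, and its $2$-cycles are those of $E_0-E$.
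\end{proof}

The number $3$ is best possible in both parts. A cycle with each edge replaced by a $2$-cycle is $2$-connected, and it loses this property when any arc is deleted.

\medskip

Finally, the passage from one $m$-orientation to another can be made monotone at all vertices at once.

\begin{theorem}\label{thm:reorient}
Let $D$ and $D'$ be $m$-orientations of a mixed graph $G$. There is a sequence $D=D_0,D_1,\dots,D_\ell=D'$ of $m$-orientations such that, for $1\le j\le\ell$,
\begin{itemize}
\item[(a)] $D_j$ arises from $D_{j-1}$ by reversing a directed closed trail formed by edges of $E$,
\item[(b)] $\lambda(D_j-v)\ge\min\{\lambda(D_{j-1}-v),\lambda(D'-v)\}$ for every $v\in V$.
\end{itemize}
No edge is reversed twice, so $\ell\le|E|/2$. The sequence can be computed in polynomial time.
\end{theorem}

If $D'$ is $(a,b)$-connected, then $\min\{\lambda(D_j-v),b(v)\}$ is non-decreasing in $j$ for every $v$. If $D$ and $D'$ are both $2$-connected, then so is every $D_j$. Theorem~\ref{thm:reorient} is proved in Section~\ref{sec:reorient}, and its running time is verified in Section~\ref{sec:complexity}.

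\section{The matroid at a vertex}\label{sec:matroid}

In this section and the next we fix $G,m,a$ and $b$. For $v\in V$ and $X\subseteq V-v$, let
\[
p_v(X)=b(v)-\rho_A^v(X)-m(X)+i(X+v).
\]
The function $p_v$ is integer-valued. It is supermodular, since $\rho_A^v$ is submodular, $m$ is modular and $i$ is supermodular.

\begin{lemma}\label{lem:local}
Let $x$ be a fractional $m$-orientation.
\begin{itemize}
\item[(a)] For $X\subseteq V$, we have $\rho_x(X)=\rho_A(X)+m(X)-i(X)$.
\item[(b)] For $v\in V$ and $X\subseteq V-v$, we have $\rho_x^v(X)-b(v)=x(H_v(X))-p_v(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Sum~\eqref{eq:deg} over the vertices of $X$. By~\eqref{eq:edge}, the edges with both ends in $X$ contribute $i(X)$. The edges with one end in $X$ contribute $\rho_x(X)-\rho_A(X)$.

(b) By~\eqref{eq:edge}, the edges between $v$ and $X$ contribute $|H_v(X)|-x(H_v(X))$ to $\rho_x(X)$. These edges and the arcs from $v$ to $X$ are the only ones that count in $\rho_x(X)$ but not in $\rho^v_x(X)$. Hence (a) gives
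\[
\rho_x^v(X)=\rho^v_A(X)+m(X)-i(X)-|H_v(X)|+x(H_v(X)).
\]
As $i(X)+|H_v(X)|=i(X+v)$, the identity follows.
\end{proof}

Part (b) turns the requirement on $D-v$ into a requirement on the half-edges at $v$. Accordingly, let
\[
Q_v=\{z\in[0,1]^{H_v}:\ z(H_v)=m(v),\ z(H_v(X))\ge p_v(X)\text{ for }\emptyset\neq X\subsetneq V-v\}.
\]

\begin{lemma}\label{lem:matroid}
If $Q_v\ne\emptyset$, then $Q_v$ is the base polytope of a matroid $M_v$ on $H_v$. An $m$-orientation $D$ is good at $v$ if and only if $B_v(D)$ is a base of $M_v$.
\end{lemma}

\begin{proof}
Let
\[
\mathcal C=\{H_v(X):\emptyset\ne X\subsetneq V-v\}-\{\emptyset,H_v\}.
\]
For $F\in\mathcal C$, let $q(F)$ be the maximum of $p_v(X)$ over the sets $\emptyset\ne X\subsetneq V-v$ with $H_v(X)=F$.

\begin{claim}
The family $\mathcal C$ is a crossing family on $H_v$, and $q$ is crossing supermodular.
\end{claim}

\begin{proof}
Let $F,F'\in\mathcal C$ satisfy $F\cap F'\ne\emptyset$ and $F\cup F'\ne H_v$. Let $X$ and $X'$ attain the maxima that define $q(F)$ and $q(F')$. Each member of $H_v$ has exactly one end other than $v$, so
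\[
H_v(X\cap X')=F\cap F'\qquad\text{and}\qquad H_v(X\cup X')=F\cup F'.
\]
In particular, $X\cap X'\ne\emptyset$ and $X\cup X'\ne V-v$. Thus $F\cap F'$ and $F\cup F'$ are in $\mathcal C$. By the supermodularity of $p_v$,
\[
q(F)+q(F')=p_v(X)+p_v(X')\le p_v(X\cap X')+p_v(X\cup X')\le q(F\cap F')+q(F\cup F').\qedhere
\]
\end{proof}

If $H_v(X)=\emptyset$, then the inequality for $X$ in the definition of $Q_v$ reads $0\ge p_v(X)$. If $H_v(X)=H_v$, then it reads $m(v)\ge p_v(X)$. These inequalities do not involve $z$, and they hold because $Q_v\ne\emptyset$. The remaining ones are equivalent to $z(F)\ge q(F)$ for all $F\in\mathcal C$. So Theorem~\ref{thm:crossing} gives the matroid $M_v$.

By Lemma~\ref{lem:local}(b), an $m$-orientation $D$ is good at $v$ if and only if the incidence vector of $B_v(D)$ lies in $Q_v$. This proves the second statement.
\end{proof}

\section{Integrality and characterization}\label{sec:integral}

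Let $N$ be the partition matroid on $H$ whose bases contain exactly one half of each edge. Its base polytope consists of the non-negative solutions of~\eqref{eq:edge}. When every $Q_v$ is non-empty, let $M$ be the direct sum of the matroids $M_v$. This is a matroid on $H$, because the sets $H_v$ partition $H$. Both $M$ and $N$ have rank $m(V)=|E|$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=P(G,m,a,b)$. We must show that the vertices of $P$ are integral, so we may assume $P\ne\emptyset$.

By Lemma~\ref{lem:local}(a), the left-hand side of~\eqref{eq:a} is the same for all fractional $m$-orientations. As one of them satisfies~\eqref{eq:a}, all of them do.

By Lemma~\ref{lem:local}(b), a non-negative solution of~\eqref{eq:edge} satisfies~\eqref{eq:deg} and~\eqref{eq:b} if and only if its restriction to $H_v$ lies in $Q_v$ for every $v$. In particular, every $Q_v$ is non-empty. By Lemma~\ref{lem:matroid}, $P$ is then the intersection of the base polytopes of $M$ and $N$. Theorem~\ref{thm:edmonds} completes the proof.
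\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $D$ be an $(a,b)$-connected $m$-orientation. Then~\eqref{eq:char1} holds by Lemma~\ref{lem:local}(a). Since $D$ is good at every vertex and each edge has one head,
\[
\sum_{v\in V}\mu_v(F)\le\sum_{v\in V}|B_v(D)\cap F|=|F|.
\]

Conversely, suppose that~\eqref{eq:char1} and~\eqref{eq:char2} hold. By~\eqref{eq:char2} for $F=\emptyset$, for each $v$ some $m$-orientation is good at $v$. So every $Q_v$ is non-empty, and $M$ is defined.

Let $U\subseteq H$, and let $F$ be the set of edges that have a half outside $U$. Then $r_N(H-U)=|F|$. For each $v$, choose an $m$-orientation $D^v$ that attains $\mu_v(F)$. By Lemma~\ref{lem:matroid}, the set $B_v(D^v)-F$ is independent in $M_v$. It is contained in $U$ and has $m(v)-\mu_v(F)$ elements. Hence, by~\eqref{eq:char2},
\[
r_M(U)+r_N(H-U)\ge\sum_{v\in V}\big(m(v)-\mu_v(F)\big)+|F|\ge|E|.
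\]
By Theorem~\ref{thm:edmonds}, $M$ and $N$ have a common base. It is an $m$-orientation that is good at every vertex. Its arc-connectivity is at least $a$ by~\eqref{eq:char1} and Lemma~\ref{lem:local}(a).
\end{proof}

\section{Reversing closed trails}\label{sec:reorient}

We use a standard fact about matroids (see~\cite[Chapter~39]{Sch}). Let $B$ be a base, and let $e_1,\dots,e_t\in B$ and $f_1,\dots,f_t\notin B$ be distinct elements. If $B-e_i+f_j$ is a base exactly when $i=j$, then $B-\{e_1,\dots,e_t\}+\{f_1,\dots,f_t\}$ is a base.

\begin{lemma}\label{lem:step}
Let $D\ne D'$ be $m$-orientations that are good at every vertex. Then $D$ contains a directed closed trail, formed by edges that are oriented differently in $D'$, whose reversal gives an $m$-orientation that is good at every vertex.
\end{lemma}

\begin{proof}
Let $R$ be the set of edges that are oriented differently in $D$ and $D'$. Define an auxiliary digraph $\Gamma$ with vertex set $R$ as follows. There is an arc from $e$ to $f$ if, in $D$, the head $v$ of $e$ is the tail of $f$, and $B_v(D)-e+f$ is a base of $M_v$.

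Let $e\in R$ have head $v$ in $D$. Then $e\in B_v(D)-B_v(D')$, and both sets are bases of $M_v$ by Lemma~\ref{lem:matroid}. By base exchange, $B_v(D)-e+f$ is a base for some $f\in B_v(D')-B_v(D)$. This edge $f$ belongs to $R$ and has tail $v$ in $D$. So every vertex of $\Gamma$ has an outgoing arc.

Let $e_1,\dots,e_r$ be a shortest directed cycle of $\Gamma$, with indices taken modulo $r$. These edges form a directed closed trail in $D$. Reversing it gives an $m$-orientation $D''$.

Fix $v\in V$, and let $I$ be the set of indices $i$ such that $e_i$ has head $v$ in $D$. Then
\[
B_v(D'')=B_v(D)-\{e_i:i\in I\}+\{e_{i+1}:i\in I\}.
\]
For $i\in I$, the set $B_v(D)-e_i+e_{i+1}$ is a base. For distinct $i,j\in I$, the set $B_v(D)-e_i+e_{j+1}$ is not a base, since otherwise $\Gamma$ would have an arc from $e_i$ to $e_{j+1}$ and hence a shorter cycle. By the fact above, $B_v(D'')$ is a base of $M_v$. By Lemma~\ref{lem:matroid}, $D''$ is good at $v$.
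\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reorient}]
Suppose that $D_{j-1}\ne D'$ has been constructed. Put
\[
b(v)=\min\{\lambda(D_{j-1}-v),\lambda(D'-v)\}\qquad\text{for every }v\in V.
\]
For this function $b$, both $D_{j-1}$ and $D'$ are good at every vertex. Let $D_j$ be the orientation that Lemma~\ref{lem:step} provides. Then (a) and (b) hold. Each step reverses at least two edges, and these agree with $D'$ afterwards, so they are never reversed again.
\end{proof}

\section{Complexity}\label{sec:complexity}

We first check the running time in Theorem~\ref{thm:reorient}. A set $B\subseteq H_v$ of size $m(v)$ is a base of $M_v$ if and only if the submodular function
\[
X\mapsto|B\cap H_v(X)|-p_v(X)
\]
is non-negative on the non-empty proper subsets of $V-v$. This can be tested by one submodular minimization for each ordered pair of vertices, where the first vertex is forced into $X$ and the second out of it. So $\Gamma$ and a shortest cycle in it can be found in polynomial time.

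\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Given a vector $x$, we can check non-negativity, \eqref{eq:edge} and~\eqref{eq:deg} directly. To check~\eqref{eq:a} and~\eqref{eq:b}, give each arc of $A$ capacity $1$. Replace each edge $e=uv$ by an arc $uv$ of capacity $x(e,v)$ and an arc $vu$ of capacity $x(e,u)$. Then compute a minimum cut in this digraph and in each of its vertex-deleted subdigraphs.

Thus the separation problem for $P(G,m,a,b)$ is solvable in polynomial time. By~\cite{GLS}, we can in polynomial time find a vertex of minimum cost or decide that the polytope is empty. By Theorem~\ref{thm:main}, such a vertex is an $(a,b)$-connected $m$-orientation.

Orienting one edge towards $v$ and decreasing $m(v)$ by one gives another instance of the same problem. To list all solutions, branch on the edges in a fixed order and enter only the feasible branches. The search tree has depth $|E|$, and each of its leaves is a solution. So the delay is polynomial.
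\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is clearly in NP. We reduce from the problem in Theorem~\ref{thm:HS}. Given $G=(V,E,A)$, construct $G'$ as follows. Add vertices $h_1,\dots,h_{k-2}$, and join each of them to every other vertex by arcs in both directions. For each $v\in V$, add $d(v)$ parallel edges between $v$ and $h_1$, where $d$ refers to $G$. Then $G'$ is even. Let $m$ be half of its undirected degree function, so that $m(v)=d(v)$ for $v\in V$.

Every orientation $D$ of $G$ extends to an $m$-orientation of $G'$. It suffices to orient exactly $d(v)-|B_v(D)|$ of the new edges at $v$ towards $v$, for each $v\in V$. The vertex $h_1$ is then the head of $\sum_v|B_v(D)|=|E|=m(h_1)$ edges.

Let $D'$ be any orientation of $G'$, and let $D$ be its restriction to $V$. Let $Z$ be a set of at most $k-1$ vertices. If some $h_j$ is not in $Z$, then $D'-Z$ is strongly connected. Otherwise $D'-Z=D-(Z\cap V)$ and $|Z\cap V|\le1$, and every subset of $V$ of size at most one arises in this way. Hence $D'$ is $k$-connected if and only if $D$ is $2$-connected. So $G'$ has a $k$-connected $m$-orientation if and only if $G$ has a $2$-connected orientation.
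\end{proof}

\section{Concluding remarks}

We determined the complexity of degree-specified $k$-connected orientations of mixed graphs for every $k\ge2$. For $k=2$, it is essential that the in-degrees are prescribed exactly. In the instances constructed in~\cite{HS}, every $2$-connected orientation satisfies $\lfloor d(v)/2\rfloor\le|B_v(D)|\le\lceil d(v)/2\rceil$. So the problem is NP-hard as soon as two consecutive values are allowed at each vertex.

We have not proved the Jackson--Thomassen conjecture for $k=2$ in full. Corollary~\ref{cor:JT} leaves a forest of $2$-cycles, and we do not know how to remove it in a $4$-connected digraph. By Theorem~\ref{thm:main}, it would suffice to find a fractional orientation that satisfies~\eqref{eq:a} and~\eqref{eq:b} with $a=2$ and $b\equiv1$ and has integral in-degrees. We also do not know whether the closed trails in Theorem~\ref{thm:reorient} can always be chosen to be cycles.

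\end{document}
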